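# Short proofs of the compression theorems for free products and HNN extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of Dreesen's two bounds on Hilbert space compression, each by one explicit formula. For a free product we obtain the sharp value, due to Hume, from the natural homomorphism to the direct product. For an HNN extension over finite index subgroups, the proof also improves the lower bound from one third to one half of the compression of the base group. An independent last section gives a short proof of Dreesen's equivariant formulas.

## 1. Results

All Hilbert spaces are real, and all metric spaces are uniformly discrete. A map $f$ from a metric space $X$ to a Hilbert space *has exponent* $a$ if it is Lipschitz and, for some $c>0$,
$$\|f(x)-f(y)\|\ge c\,d(x,y)^a\qquad\text{whenever } d(x,y)\text{ is large enough.}$$
The *compression* $\alpha(X)$ is the supremum of the exponents $a\in(0,1]$ that occur, or $0$ if none does [GK]. Finitely generated groups carry word metrics, and the choice of generators does not affect $\alpha$.

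**Theorem A.** *If $G_1,G_2$ are finitely generated, then $\alpha(G_1*G_2)=\min\{\alpha(G_1),\alpha(G_2)\}$.*

**Theorem B.** *Let $G=\langle H,t\mid t^{-1}zt=\theta(z),\ z\in F\rangle$ be an HNN extension, where $H$ is finitely generated and $F,\theta(F)$ have finite index in $H$. Let $\alpha_H$ be the compression of $H$ for the metric induced from $G$. Then*
$$\alpha_H/2\le\alpha(G)\le\alpha_H .$$

**Previous results.** Dreesen [D, Theorems 1.2 and 1.3] proved these statements with the weaker lower bounds $\min\{\alpha(G_1),\alpha(G_2),1/2\}$ and $\alpha_H/3$. His proofs quantify constructions from [CDGY] and [DG]. Hume [H, §4] proved Theorem A through tree-graded spaces. I know of no earlier improvement of $\alpha_H/3$ in general. Compression $1$ is known for Baumslag–Solitar groups and related families [CV, JP].

**What is new.** The contributions are the two proofs and the constant $1/2$ in Theorem B.

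- For free products, Dreesen and Hume embed every coset of each factor in its own Hilbert space and glue these embeddings together. We show that no gluing is needed. Each factor embedding is used once, through the homomorphism $G_1*G_2\to G_1\times G_2$. By the triangle inequality, a tree records the distance that this homomorphism loses.
- For HNN extensions, Dreesen constructs unit vectors at every scale, proves four lemmas about chains, tunes several sequences of parameters, and applies an embeddability criterion. We write down the embedding directly and check it one coordinate at a time. There is no averaging over chains, no sum over scales and no criterion.

**Borrowed ideas.** The weights $i^b$ below come from Guentner and Kaminker's embedding of free groups [GK]. The tree behind §2 is a version of Hume's distance tree. Following a Bass–Serre ray by nearby points is from [DG]. The kernel in §3 is $1/\cosh$ of the hyperbolic distance, whose positivity is classical [FH].

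The upper bounds in Theorems A and B hold because $G_1$, $G_2$ and $H$ are metric subspaces. For the lower bounds we use three elementary facts, valid for $0<b<1/2$ and $i\ge1$:
$$i^b-(i-1)^b\le i^{b-1},\qquad \sum_{i\ge1}i^{2b-2}<\infty,\qquad \sum_{i=1}^N i^{2b}\ge \tfrac12N^{2b+1}.\tag{1}$$
The first follows from $(1-1/i)^b\ge1-1/i$, and the others by comparison with integrals.

## 2. Proof of Theorem A

Generate $G=G_1*G_2$ by generators of the factors. The length $|x|$ is then the sum of the lengths of the syllables in the reduced form of $x$. A *prefix* of $x$ is a product of its first few syllables, possibly none. Let $x[k]$ be the longest prefix of length at most $k$, and let $\pi_i:G\to G_i$ be the homomorphism that kills the other factor.

Let $0<a<\min_i\alpha(G_i)$. Choose maps $f_i$ on $G_i$ with exponent $a$, and $b\in(0,1/2)$ with $b+1/2\ge a$. Put
$$\Phi(x)=\big(f_1(\pi_1x),\,f_2(\pi_2x),\,\Psi(x)\big),\qquad \Psi(x)=\sum_{0\le k<|x|}(|x|-k)^b\,\delta_{(k,x[k])}\in\ell^2(\mathbb N\times G).$$
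We show that $\Phi$ has exponent $a$.

**Upper estimate.** Let $d(x,y)=1$, with $|x|\le|y|$. Then $y$ arises from $x$ by changing the last syllable or appending one, so $x[k]=y[k]$ for $k<|x|$. Hence
$$\|\Psi(x)-\Psi(y)\|^2\le\sum_{i\ge1}\big(i^b-(i-1)^b\big)^2<\infty .$$
So $\Psi$ is Lipschitz, and therefore so is $\Phi$.

**Lower estimate.** Write $x=hgu$ and $y=hg'u'$. Here $h$ is the longest common prefix, $g,g'$ are the next syllables (or $1$ if there is none), and $u,u'$ are the remainders.

For $|hg|\le k<|x|$, the word $x[k]$ is not a prefix of $y$, so $\Psi(y)$ vanishes at $(k,x[k])$. At these coordinates $\Psi(x)$ takes the values $1^b,\dots,|u|^b$. By (1) and symmetry,
$$\|\Psi(x)-\Psi(y)\|^2\ge\tfrac12\max\{|u|,|u'|\}^{2a}.\tag{2}$$

The left-invariant pseudometric $\rho(x,y)=d(\pi_1x,\pi_1y)+d(\pi_2x,\pi_2y)$ is at most $d$, and it equals $d$ on $G_1\cup G_2$. In particular $\rho(hg,hg')=d(hg,hg')$, so
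$$d(x,y)\le |u|+\rho(hg,hg')+|u'|\le\rho(x,y)+2|u|+2|u'|.\tag{3}$$
Thus one of $d(\pi_1x,\pi_1y)$, $d(\pi_2x,\pi_2y)$, $|u|$, $|u'|$ is at least $d(x,y)/6$. In the first two cases $f_1$ or $f_2$ gives the required lower bound, and in the last two cases (2) does. ∎

**Remarks.** For Dreesen's original bound, take all weights equal to $1$. Then $\Psi(x)$ is an indicator function, and (1) is not needed. For $L^p$-compression, the same proof gives Theorem A: put $\Psi$ in $\ell^p$ and let $b$ increase to $1-1/p$, or take all weights equal to $1$ if $p=1$.

## 3. Proof of Theorem B

**Lemma.** *For every Hilbert space $\mathcal H$ there is a map $\Gamma$ from $\mathcal H\times(0,\infty)$ to the unit sphere of a Hilbert space $\mathcal K$ such that:*

(a) $\|\Gamma(u,s)-\Gamma(u',s')\|\le 2\big(\|u-u'\|+|s-s'|\big)/s$;

(b) *if $\|u-u'\|\ge s$, then $\Gamma(u,s)$ is at distance at least $1/\sqrt2$ from the line $\mathbb R\,\Gamma(u',s')$.*

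*Proof.* The Gaussian kernel $e^{-\lambda\|u-u'\|^2}$ is positive semidefinite for $\lambda>0$, as one sees by expanding $e^{2\lambda\langle u,u'\rangle}$ in a power series. Hence so is
$$\kappa=\frac{2ss'}{s^2+s'^2+\|u-u'\|^2}=2\int_0^\infty se^{-\lambda s^2}\,s'e^{-\lambda s'^2}\,e^{-\lambda\|u-u'\|^2}\,d\lambda .$$
It equals $1$ on the diagonal, so $\kappa=\langle\Gamma(u,s),\Gamma(u',s')\rangle$ for a family of unit vectors. For (a), note that $2-2\kappa\le2\big(\|u-u'\|^2+(s-s')^2\big)/s^2$. For (b), note that $0\le\kappa\le 2ss'/(2s^2+s'^2)\le1/\sqrt2$. ∎

**The embedding.** Generate $G$ by $t$ and generators of $H$. Let $0<a<\alpha_H$ and $0<b<1/2$. Take a $1$-Lipschitz map $f:H\to\mathcal H$ with exponent $a$ and constant $c$, for the induced metric. Extend it to $G$ by $f(rh)=f(h)$, where $r$ runs through left coset representatives. The estimates for $f$ then hold within every coset.

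The Bass–Serre tree $T$ has vertex set $G/H$, with $gH$ adjacent to $gtH$ for all $g\in G$ [S]. By the finite index hypothesis, the vertex $H$ has finitely many neighbours, so they all meet a ball of some radius $K$ about $1$. By translation, every $x\in G$ is within distance $K$ of every coset adjacent to $xH$.

Fix an end of $T$, and let $v_1(x)=xH,\ v_2(x),\dots$ be the ray from $xH$ to that end. Stepping along it, choose points $x_i\in v_i(x)$ with $d(x,x_i)\le Ki$. Define $E_x:G/H\to\mathcal K$ by
$$E_x\big(v_i(x)\big)=i^b\,\Gamma\big(f(x_i),\,i^2\big),\qquad E_x=0\ \text{ off the ray}.$$
We show that $x\mapsto E_x-E_1$ maps $G$ into $\ell^2(G/H;\mathcal K)$ with exponent $a(2b+1)/4$. Letting $a\to\alpha_H$ and $b\to1/2$ then proves the theorem.

The rays of any two points $x,y$ merge. Name the points so that $xH$ is at least as far from the first common vertex as $yH$. Then every common vertex $v=v_i(x)=v_j(y)$ has $j\le i$, and so
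$$|d(x_i,y_j)-d(x,y)|\le2Ki.\tag{4}$$

**Upper estimate.** Let $d(x,y)=1$. The ray of $y$ is the ray of $x$, possibly with its first vertex removed. A removed vertex contributes $1$ to $\|E_x-E_y\|^2$.

At a common vertex $v$ we have $j\in\{i-1,i\}$, so $i^2-j^2\le2i$. Also $\|f(x_i)-f(y_j)\|\le(2K+1)i$ by (4). By (a) and (1),
$$\|E_x(v)-E_y(v)\|\le(i^b-j^b)+i^b\,\frac{2(2K+3)i}{i^2}\le(4K+7)\,i^{b-1}.$$
This is square-summable. Summing along paths in the Cayley graph shows that our map takes values in $\ell^2(G/H;\mathcal K)$ and is Lipschitz.

**Lower estimate.** Fix $\varepsilon>0$ with $4K\varepsilon\le1$ and $\varepsilon^2\le c/2$. Let $D=d(x,y)$ be large, and put $N=\lfloor\varepsilon D^{a/2}\rfloor$. We claim that
$$\|E_x(v)-E_y(v)\|^2\ge i^{2b}/2\qquad\text{for } v=v_i(x),\ i\le N.$$
This is clear if $E_y(v)=0$. Otherwise $v=v_j(y)$, and (4) gives $d(x_i,y_j)\ge D/2$. Hence
$$\|f(x_i)-f(y_j)\|\ge c(D/2)^a\ge N^2\ge i^2,$$
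and the claim follows from (b). Summing over $i\le N$ gives $\|E_x-E_y\|\ge\frac12N^{b+1/2}$, which is at least a constant times $D^{a(2b+1)/4}$. ∎

**Proper length functions.** Dreesen also lets $H$ carry any proper length function. The length of $g\in G$ is then the least total length of an expression for $g$ in elements of $H$ and letters $t^{\pm1}$, where $|t|=1$. In this setting he obtains the lower bound $\alpha_H/6$.

Our proof still gives $\alpha_H/2$. For $x\ne y$ in equal or adjacent cosets, the upper estimate gives $\|E_x-E_y\|\le C(1+d(x,y))\le C'd(x,y)$, by uniform discreteness. Summing along a shortest expression shows that the map is Lipschitz. The lower estimate is unchanged.

In this generality some loss is unavoidable. For $G=\mathbb Z\wr\mathbb Z$ and $H=\bigoplus_{\mathbb Z}\mathbb Z$ with the induced length, $\alpha(G)=2/3$ and $\alpha_H=3/4$ [NP].

## 4. The equivariant formulas

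This section is independent of the previous two. Define $\alpha^\#$ like $\alpha$, but using only orbit maps $g\mapsto g\cdot0$ of affine isometric actions. The *vertex groups* ($G_1$ and $G_2$, or $H$) may carry word lengths or any proper length functions. The group $G$ carries the least total length, as above.

**Theorem C.** *Let $F$ be finite. Let $G=G_1*_FG_2$ with $F\ne G_1,G_2$, or let $G=\mathrm{HNN}(H,F,\theta)$. If $[G_1:F]=[G_2:F]=2$, or if $F=H$, then $\alpha^\#(G)=1$. Otherwise $\alpha^\#(G)=\min\{m,1/2\}$, where $m$ is the least equivariant compression of a vertex group.*

This is [D, Theorems 1.4 and 1.5], omitting the trivial case in which $G$ equals a factor. The hypothesis made there that $\langle F,\theta(F)\rangle$ is finite is not needed. The proof uses induced representations, as Gal [G] did for amalgams, and the normal form theorems [LS, Ch. IV].

*Proof.* In the exceptional cases the vertex groups are finite, and $G$ maps with finite kernel onto the infinite dihedral group or $\mathbb Z$. The resulting action on $\mathbb R$ has exponent $1$. Assume from now on that $G$ is not exceptional.

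**Upper bound.** The usual ping-pong argument gives a free subgroup of rank two whose orbit map to the Bass–Serre tree $T$ is a quasi-isometric embedding. This subgroup is therefore undistorted in $G$. A finitely generated nonamenable group has $\alpha^\#\le1/2$ [GK, Theorem 5.3], so $\alpha^\#(G)\le1/2$.

An expression of length $L$ can be brought to reduced form in $O(L)$ steps. Each step adds $O(1)$ to the length, because $F$ is finite. So the vertex groups are undistorted, and $\alpha^\#(G)\le m$.

**Lower bound.** Let $0<a<\min\{m,1/2\}$. Let a vertex group $A$ act on a Hilbert space $V$, with orbit map $\beta$ of exponent $a$. Finite groups fix barycentres of orbits, so we may assume that $F$ fixes $0$. Induce the linear part to an orthogonal representation $\pi$ of $G$ on
$$W=\bigoplus_{gA\in G/A}\pi(g)V.$$
The action $g\cdot w=\pi(g)w+\beta(g)$ of $A$ on $W$ extends to $G$ as follows.

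*Amalgams.* Let the other factor act linearly by $\pi$. The two actions agree on $F$. For a reduced word $g=g_1\cdots g_n$,
$$g\cdot0=\sum_{j:\,g_j\in A}\pi(g_1\cdots g_{j-1})\beta(g_j),$$
and the terms lie in distinct summands of $W$.

*HNN extensions.* Choose $q\in V$ fixed by $\theta(F)$, and put $t\cdot w=\pi(t)(w-q)$. For $z\in F$, the maps $t\theta(z)t^{-1}$ and $z$ have the same linear part and both fix $0$, so the relations hold.

For a reduced word $g=g_0t^{e_1}g_1\cdots t^{e_n}g_n$ with $e_j=\pm1$, let $p_j$ be the part preceding $g_j$. The cosets $p_jH$ are distinct. The component of $g\cdot0$ in $\pi(p_j)V$ is $\pi(p_j)\beta(g_j)$ plus at most two vectors of norm $\|q\|$, which come from the neighbouring letters $t^{\pm1}$.

In both cases, take the direct sum of these actions, one for each vertex group. Add the standard action on $\ell^2$ of the oriented edges of $T$, in which $g\cdot0$ is the signed indicator of the path from a base vertex $o$ to $go$. That path has length at least $n-1$, which absorbs the errors involving $q$. With constants independent of $g$, and using $2a\le1$,
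$$1+\|g\cdot0\|^2\gtrsim\sum_j\big(1+\|\beta(g_j)\|^2\big)\gtrsim\sum_j(1+|g_j|)^{2a}\ge|g|^{2a}.$$
Finally, $\|g\cdot0\|$ is subadditive and is $O(|g|)$ on the vertex groups, so the orbit map is Lipschitz. It therefore has exponent $a$. ∎
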